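\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bl}{\operatorname{Bl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title[A degenerating pencil and irrational Seshadri constants]{A degenerating pencil and a short proof for a series of irrational Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Laface and Ugaglia, Malara, Merta, Szpond and Zieli\'nski proved that for odd $n\geq5$ the Seshadri constant of $\cO_{\PP^1\times\PP^1}(n-4,1)$ equals $\sqrt{(n-4)/n}$, both at $2n$ very general points and at a very general dihedral orbit.
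For odd $n\geq7$ they deduced that an explicit ample divisor on the blow-up of $\PP^2$ at $(n+13)/2$ very general points has the irrational one-point Seshadri constant $2\sqrt{n(n-4)}$.
We give a short, self-contained proof of both theorems.
One application of B\'ezout's theorem replaces the reflection principle and the normal-bundle computation, and a substitution in polynomials replaces the singular quotient and its resolution.
A separate argument proves the equality at very general points for even $n$ as well.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$.
Given distinct points $p_1,\ldots,p_N$ on a smooth projective surface, write $\pi$ for their blow-up and $E$ for the sum of the exceptional curves.
An ample line bundle $L$ then has the Seshadri constant
$$
\eps(L;p_1,\ldots,p_N)=\sup\{t\geq0:\pi^*L-tE\text{ is nef}\}.
$$
Nef classes have nonnegative square, so this number is at most the volume bound $\sqrt{L^2/N}$.

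The first irrational one-point Seshadri constant was found by Laface and Ugaglia \cite{LU}.
They carried out a strategy of Dionne and Roth \cite{DR} for ten points of $S=\PP^1\times\PP^1$, taking for these points an orbit of a dihedral group.
Malara, Merta, Szpond and Zieli\'nski \cite{MMSZ} turned this example into an infinite series.
This note gives a simpler proof of their two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{MMSZ}}]\label{thm:quadric}
For odd $n\geq5$, the equality
$$
\eps\bigl(\cO_S(n-4,1);p_1,\ldots,p_{2n}\bigr)=\sqrt{\frac{n-4}{n}}
$$
holds at a very general free orbit of the dihedral group $G_n$ of Section~\ref{sec:orbits}, and also at $2n$ very general points of $S$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{MMSZ}}]\label{thm:plane}
Suppose that $n=2k+1\geq7$ and $r=k+7$.
On the blow-up $X_r$ of $\PP^2$ at $r$ very general points, the class
\begin{equation}\label{eq:Ln}
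\begin{split}
L_n={}&(3n-4)H-nE_1-(n-2)(E_2+\cdots+E_5)\\
&-4(E_6+\cdots+E_{k+5})-2(E_{k+6}+E_{k+7})
\end{split}
\end{equation}
is ample.
Its Seshadri constant at a very general point $p\in X_r$ is the irrational number
$$
\eps(L_n;p)=\sqrt{L_n^2}=2\sqrt{n(n-4)}.
$$
\end{theorem}

We know of no other proof of these theorems than the original one.
OpenAI's maximality theorem \cite{OAI}, in the explicit form given by Bruce \cite{Bruce} and Ito \cite{Ito}, shows that the volume bound is attained at $N\geq d^2L^2$ very general points if $|dL|$ contains an integral curve with a node.
For $L=\cO_S(n-4,1)$ this requires $d\geq2$, so with $N=2n$ it reaches only $n=5$, and it does not concern orbits.
Rollenske \cite{Rollenske} obtains irrational one-point constants on other surfaces from cyclic covers.
None of these results is used below.

Both theorems follow from one inequality.
If a curve of bidegree $(a,b)$ has multiplicity at least $m$ at every point of a very general $G_n$-orbit, then
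\begin{equation}\label{eq:key}
a+(n-4)b\geq2m\sqrt{n(n-4)}.
\end{equation}
To prove it, we move the orbit onto the curve $\Gamma=\{z=x^{n-2}\}$, where iterated de Jonqui\`eres transformations give a first bound.
This specialization and this iteration are due to \cite{LU,MMSZ}, following \cite{DR}.
We keep them, and prove what we need in Section~\ref{sec:orbits}.

The rest of the proof differs from \cite{LU,MMSZ} in two main points.
First, one has to know how often $\Gamma$ splits off a limit curve.
Those papers use a reflection principle based on a multiplicity estimate of Petrakiev, and they compute the normal bundle of $\Gamma$ in a threefold.
We observe that the pencil defining the de Jonqui\`eres transformation degenerates to $\Gamma$ plus two moving fibers.
B\'ezout's theorem then gives the same estimate.

Second, they pass to the plane by resolving the six singular points of $S/G_n$, contracting the resolution to $\PP^2$, solving for the class of the polarization, and applying a quadratic transformation.
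We substitute two invariant functions into the equation of a curve and read off the bidegree of the result.
The left-hand side of \eqref{eq:key} turns out to be the degree of the curve with respect to $L_n$.

Section~\ref{sec:tools} recalls two standard facts.
Theorem~\ref{thm:quadric} is proved in Sections~\ref{sec:orbits} and~\ref{sec:pencil}, and Theorem~\ref{thm:plane} in Sections~\ref{sec:plane} and~\ref{sec:ample}.
Section~\ref{sec:further} is not needed for either proof.
It shows that at very general points one can dispense with the iteration too, and with the assumption that $n$ is odd.

\section{Specialization and elementary transformations}\label{sec:tools}

On an iterated blow-up, exceptional classes always mean total transforms.

\begin{lemma}[Specialization]\label{lem:special}
Let $X$ be $\PP^2$ or $S$.
Suppose that a real class $D$ is nef on some surface obtained from $X$ by $N$ point blow-ups, possibly with infinitely near centers.
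Then the class with the same coefficients is nef on the blow-up of $X$ at $N$ very general points.
\end{lemma}

\begin{proof}
Letting each center vary on the preceding blow-up gives a smooth projective family over an irreducible base, in which the tuples of distinct points of $X$ form a dense open set.
By semicontinuity, the locus where a given integral class $C$ is effective is closed.
If $D\cdot C<0$, this locus misses the given surface.
Outside these countably many proper closed sets, $D$ is nef.
\end{proof}

Let $(x,z)$ be affine coordinates on $S$, and let $H_1,H_2$ be the classes of the fibers of $x$ and $z$.
We identify forms of bidegree $(a,b)$ with polynomials of degree at most $a$ in $x$ and at most $b$ in $z$.
For a finite set $Z\subset S$, call a triple of integers $(a,b;m)$ \emph{effective on $Z$} if some nonzero form of bidegree $(a,b)$ has multiplicity at least $m$ at every point of $Z$.
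Equivalently, $aH_1+bH_2-mE$ is effective on $\Bl_ZS$.
This forces $a,b\geq0$, but $m$ may be negative.

\begin{lemma}[Elementary transformations]\label{lem:elm}
Let $Z\subset S$ consist of $2n$ points with distinct first coordinates.
Let $\sigma_i=A_i(x)z+B_i(x)$, $i=0,1$, be forms of bidegree $(n,1)$ vanishing on $Z$, and assume that $A_1B_0-A_0B_1$ is not identically zero.
Then $\sigma_0,\sigma_1$ have no other common zeros, and the map $\psi=(x,\sigma_1/\sigma_0)$ contracts the fibers of $x$ through $Z$ to a set $Z'$ of $2n$ points.
Moreover, $(a,b;m)$ is effective on $Z$ if and only if
\begin{equation}\label{eq:elm}
(a+nb-2nm,\ b;\ b-m)
\end{equation}
is effective on $Z'$.
\end{lemma}

\begin{proof}
The determinant $A_1B_0-A_0B_1$ is a form of degree $2n$ on $\PP^1$ which vanishes at the $2n$ first coordinates.
These are therefore its only zeros, and they are simple.
Over their complement, $\psi$ is an isomorphism.
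At a zero with local parameter $\tau$, the coefficient matrix has Smith normal form $\operatorname{diag}(1,\tau)$, so $\psi$ is $z\mapsto z/\tau$ in suitable fiber coordinates.
This map blows up the point of $Z$ and contracts the fiber through it.
Hence $\psi$ lifts to an isomorphism $\Bl_ZS\to\Bl_{Z'}S$, under which $H_2$, $H_1$, $E_i$ pull back to $nH_1+H_2-E$, $H_1$, $H_1-E_i$.
Intersecting these three classes with $aH_1+bH_2-mE$ gives \eqref{eq:elm}.
\end{proof}

\section{Dihedral orbits and a first inequality}\label{sec:orbits}

Let $n=2k+1\geq5$, let $\zeta$ be a primitive $n$-th root of unity, and let $u>1$.
The group $G_n$ of \cite{MMSZ} has order $2n$ and is generated by
$$
(x,z)\mapsto(\zeta x,\zeta^{n-2}z),\qquad (x,z)\mapsto(u/x,u^{n-2}/z).
$$
After rescaling the coordinates, we may and do take the second generator to be $(x,z)\mapsto(1/x,1/z)$.
For an integer $0<w<n$ and $c,d\in\CC^*$ with $c^n\neq1$, put
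$$
Z_w(c,d)=\bigl\{(\zeta^l,\zeta^{wl}),\ (c\zeta^l,d\zeta^{wl}):0\leq l<n\bigr\}.
$$
If $(x,z)\in(\CC^*)^2$ and $x^{2n}\neq1$, then the orbit of $(x,z)$ is free, and multiplication by $(1/x,1/z)$ takes it to $Z_{n-2}(x^{-2},z^{-2})$.

\begin{lemma}\label{lem:pencil}
Put $s=c^{-w}d$ and $t=c^{n-w}d$.
The forms
\begin{equation}\label{eq:pencil}
\begin{aligned}
\sigma_0&=(t-s)x^{n-w}z+t(s-1)+s(1-t)x^n,\\
\sigma_1&=\bigl(t-1+(1-s)x^n\bigr)z+(s-t)x^w
\end{aligned}
\end{equation}
vanish on $Z=Z_w(c,d)$.
If $s\neq1$ and $t\neq1$, then Lemma~\ref{lem:elm} applies to them, and $Z'=Z_w(c,c^{2w-n}/d)$.
\end{lemma}

\begin{proof}
One half of $Z$ is given by $x^n=1$, $z=x^w$, and the other by $x^n=t/s$, $z=sx^w$.
Substitution shows that both forms vanish there.
At $x=0$ the determinant equals $t(s-1)(t-1)$, which is nonzero if $s,t\neq1$.
Since $t\neq s$, the value of $\sigma_1/\sigma_0$ on a contracted fiber can be read off at $z=\infty$.
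It is $x^w$ if $x^n=1$, and $x^w/t$ if $x^n=t/s$.
Finally, $c^w/t=c^{2w-n}/d$.
\end{proof}

Set $\Delta=\sqrt{n(n-4)}$, $\alpha=(n-\Delta)/2$ and $\beta=(n+\Delta)/2$.
We have $n-3<\Delta<n-2$.
Thus $\Delta$ is irrational, and
\begin{equation}\label{eq:roots}
\alpha+\beta=\alpha\beta=n,\qquad 1<\alpha<\tfrac32,\qquad \beta>3.
\end{equation}

\begin{proposition}\label{prop:first}
If $(a,b;m)$ is effective on $Z_{n-2}(2,2^{n-2})$, then
$$
\beta a+\alpha b\geq2nm.
$$
\end{proposition}

\begin{proof}
Call $Z_w(c,c^\theta)$ \emph{admissible} if $c$ is a positive real number different from $1$ and
$$
w=k,\quad 0<\theta<1,\qquad\text{or}\qquad w=n-2,\quad -1<\theta<0.
$$
As $\theta$ is not an integer, we then have $s,t\neq1$.
Apply Lemma~\ref{lem:pencil} and exchange the factors of $S$.
This interchanges the weights $k$ and $n-2$, which are inverse modulo $n$.
It replaces $c$ by $c^{2w-n-\theta}$ and $\theta$ by $1/(2w-n-\theta)$.
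The new exponent is $-1/(1+\theta)\in(-1,0)$ in the first case and $1/(n-4-\theta)\in(0,1)$ in the second.
So the new configuration is admissible, and the step can be repeated indefinitely.

By assumption, $(a_0,b_0;m_0)=(b,a;m)$ is effective on $Z_k(2^{n-2},2)$, which is admissible with $\theta=1/(n-2)$.
Hence each of the triples
$$
(a_{j+1},b_{j+1};m_{j+1})=(b_j,\ a_j+nb_j-2nm_j;\ b_j-m_j)
$$
is effective on some configuration.
In particular, $a_j\geq0$ for all $j$.
Put $\Phi_j=\alpha a_j+\beta b_j-2nm_j$ and $\delta_j=b_j-a_j=a_{j+1}-a_j$.
By \eqref{eq:roots},
$$
\Phi_{j+1}=(\beta-1)\Phi_j,\qquad \delta_{j+1}=(\alpha-1)\delta_j+\Phi_j.
$$
Suppose that $\Phi_0<0$.
Then all $\Phi_j$ are negative and $\Phi_j\to-\infty$.
Since $0<\alpha-1<1$, induction gives $\delta_{j+1}\leq|\delta_0|+\Phi_j$.
Thus $\delta_j\to-\infty$, which contradicts $a_j\geq0$.
\end{proof}

\section{A degenerating pencil and the multipoint theorem}\label{sec:pencil}

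The configuration of Proposition~\ref{prop:first} lies on the smooth curve $\Gamma=\{z=x^{n-2}\}$ of bidegree $(n-2,1)$.
It has $s=1$ and $t=2^n$, so its forms \eqref{eq:pencil} are
\begin{equation}\label{eq:limit}
\sigma_1=(2^n-1)(z-x^{n-2}),\qquad \sigma_0=x^2\sigma_1.
\end{equation}
This factorization is all we need to prove \eqref{eq:key}.

\begin{proposition}\label{prop:key}
For a very general point $y\in S$, every triple $(a,b;m)$ which is effective on $G_n\cdot y$ satisfies $a+(n-4)b\geq2\Delta m$.
\end{proposition}

\begin{proof}
We may assume that $m>0$.
There are countably many triples, and each is effective on a closed set of free orbits.
So it suffices to treat a triple which is effective on every free orbit, and hence on every configuration
$$
Z^{(s)}=Z_{n-2}(2,2^{n-2}s),\qquad s\geq1.
$$
Let $s>1$ run through a sequence tending to $1$.
Choose divisors $C_s$ of bidegree $(a,b)$ with multiplicity at least $m$ along $Z^{(s)}$.
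After passing to a subsequence, they converge in the projective space $|\cO_S(a,b)|$ to a divisor $C$ with multiplicity at least $m$ along $Z^{(1)}$.
Write $C=\mu\Gamma+C'$, where $\Gamma$ is not a component of $C'$.
We bound $\mu$ from both sides.

The divisor $C'$ shows that $(a-(n-2)\mu,\,b-\mu;\,m-\mu)$ is effective on $Z^{(1)}$.
Apply Proposition~\ref{prop:first} and divide by $\beta$.
As $\alpha/\beta=\alpha-1$ and $n/\beta=\alpha$, we get
\begin{equation}\label{eq:upper}
(\beta-3)\mu\leq a+(\alpha-1)b-2\alpha m.
\end{equation}

For the lower bound, take the forms \eqref{eq:pencil} of $Z^{(s)}$ and let $P_s$ be the curve $\sigma_0=x_0^2\sigma_1$.
We choose $x_0\in\CC^*$ so that the fibers $x=\pm x_0$ miss the finite set $C'\cap\Gamma$, and so that $P_s$ and $C_s$ have no common component for any $s$ in the sequence.
This excludes only countably many values, since for $s>1$ the pencil has no fixed component.
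By \eqref{eq:limit}, the curves $P_s$ converge to
$$
P=\Gamma+\{x=x_0\}+\{x=-x_0\}.
$$
Off $\Gamma$, the divisors $P$ and $C$ meet in $2(b-\mu)$ isolated points, counted with multiplicity.
Isolated intersections persist, with their total multiplicity, under small perturbations.
So for $s$ near $1$ the divisors $P_s$ and $C_s$ have $2(b-\mu)$ intersections near these points.
They have at least $2nm$ more at $Z^{(s)}$, which is close to $\Gamma$.
Since $P_s\cdot C_s=a+nb$, B\'ezout's theorem gives $a+nb\geq2nm+2(b-\mu)$, that is,
\begin{equation}\label{eq:lower}
2\mu\geq2nm-a-(n-2)b.
\end{equation}

As $\beta>3$, we can eliminate $\mu$ from \eqref{eq:upper} and \eqref{eq:lower}:
\begin{align*}
0&\leq2\bigl(a+(\alpha-1)b-2\alpha m\bigr)+(\beta-3)\bigl(a+(n-2)b-2nm\bigr)\\
&=(\beta-1)\bigl(a+(n-4)b-2\Delta m\bigr).
\end{align*}
The equality uses $\alpha=n-\beta$ and $(\beta-1)\Delta=(n-2)\beta-n$.
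\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
Take $y$ as in Proposition~\ref{prop:key}.
Let $C$ be a curve of bidegree $(a,b)$ whose multiplicities at the points of $G_n\cdot y$ add up to $M$.
The sum of the $2n$ translates of $C$ shows that $(2na,2nb;M)$ is effective on the orbit.
Therefore
$$
\cO_S(n-4,1)\cdot C=a+(n-4)b\geq\frac{\Delta}{n}M.
$$
So $(n-4)H_1+H_2-(\Delta/n)E$ is nef on the blow-up of the orbit.
By Lemma~\ref{lem:special} it is also nef on the blow-up of $2n$ very general points.
The number $\Delta/n=\sqrt{(n-4)/n}$ is the volume bound, so it is the Seshadri constant in both cases.
\end{proof}

\section{A substitution and the passage to the plane}\label{sec:plane}

Put
$$
T=x^n,\qquad V=x^2z,\qquad \xi=\frac{1-T}{1+T},\qquad \eta=\frac{1-V}{1+V}.
$$
The first generator of $G_n$ fixes $T$ and $V$.
The second inverts them, and so changes the signs of $\xi$ and $\eta$.
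Hence the dominant rational map
$$
\phi=(\xi\eta,\ \xi/\eta):S\dashrightarrow\PP^1\times\PP^1
$$
is $G_n$-invariant.
We choose $k+6$ centers on its target.
The first four are
$$
q_1=(0,0),\qquad q_2=(\infty,\infty),\qquad q_3=(0,\infty),\qquad q_4=(\infty,0).
$$
The map $(T,V)\mapsto(\xi\eta,\xi/\eta)$ has nonzero Jacobian at the origin, so $T,V$ serve as local analytic coordinates at $q_5=(1,1)$.
For fixed $z\in\CC^*$, the arc $x\mapsto\phi(x,z)$ is the cusp $(T,V)=(x^n,zx^2)$.
Under successive blow-ups of the origin it becomes
$$
(T/V^j,V)=(z^{-j}x^{n-2j},zx^2)\qquad(0\leq j\leq k),
$$
and then $(T/V^k,V^{k+1}/T)=(z^{-k}x,z^{k+1}x)$.
Let $q_5,\ldots,q_{k+6}$ be the origins of these $k+2$ charts.
They do not depend on $z$.
The arc has multiplicity $2$ at the first $k$ of them and multiplicity $1$ at the last two.

Blow up $q_1,\ldots,q_{k+6}$, and call the exceptional classes $e_i$.
The blow-up of $\PP^1\times\PP^1$ at $q_1$ is the blow-up of $\PP^2$ at two points.
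Our surface is therefore an iterated blow-up of $\PP^2$ at $k+7$ points, which we label so that
\begin{gather*}
H_1=H-E_2,\qquad H_2=H-E_3,\qquad e_1=H-E_2-E_3,\\
e_2=E_1,\qquad e_i=E_{i+1}\quad(i\geq3).
\end{gather*}
In this notation \eqref{eq:Ln} reads
\begin{equation}\label{eq:Ln-quadric}
\begin{split}
L_n={}&n(H_1+H_2-e_1-e_2)+(n-2)(H_1+H_2-e_3-e_4)\\
&-2(2e_5+\cdots+2e_{k+4}+e_{k+5}+e_{k+6}).
\end{split}
\end{equation}

\begin{proposition}\label{prop:plane}
The class $L_n-2\Delta E_{k+8}$ is nef on the blow-up of $\PP^2$ at $k+8$ very general points.
\end{proposition}

\begin{proof}
Take $y\in(\CC^*)^2$ as in Proposition~\ref{prop:key}, with $T(y),V(y)\neq\pm1$.
On the surface just constructed, blow up also $\phi(y)$, with exceptional class $E_{k+8}$.
By Lemma~\ref{lem:special}, it is enough to prove nefness on this one surface.
So let
$$
C\sim d_1H_1+d_2H_2-\sum m_ie_i-mE_{k+8}
$$
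be an effective divisor on it, and put
\begin{gather*}
A=d_1+d_2-m_1-m_2,\qquad B=d_1+d_2-m_3-m_4,\\
\nu=2m_5+\cdots+2m_{k+4}+m_{k+5}+m_{k+6}.
\end{gather*}
By \eqref{eq:Ln-quadric} we have $L_n\cdot C=nA+(n-2)B-2\nu$.
We must show that this is at least $2\Delta m$.

Let $f\neq0$ be the form of bidegree $(d_1,d_2)$ defining the push-forward of $C$ to $\PP^1\times\PP^1$.
Under $\phi$, a monomial of $f$ with exponents $(i,j)$ becomes $\xi^{i+j}\eta^{i-j}$.
The multiplicities at $q_1,\ldots,q_4$ give
$$
m_1\leq i+j\leq m_1+A,\qquad m_3-d_2\leq i-j\leq m_3-d_2+B.
$$
Therefore
$$
h=(1+T)^A(1+V)^B\,\xi^{-m_1}\eta^{d_2-m_3}\cdot f(\xi\eta,\xi/\eta)
$$
is a nonzero polynomial in $T,V$ of degrees at most $A,B$.
Regard $h$ as a polynomial in $x,z$.
Its degree in $z$ is at most $B$, and the sign change of $\xi,\eta$ gives
\begin{equation}\label{eq:symmetry}
x^{nA+2B}z^B\,h(1/x,1/z)=\pm h(x,z).
\end{equation}

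The total transform of $\{f=0\}$ is $C+\sum m_ie_i+mE_{k+8}$.
For $i\geq5$, the lift of each arc above meets $e_i$ with the multiplicity of the arc at $q_i$.
As $C$ is effective, $f$ vanishes to order at least $\nu$ along each arc.
The factor in front of $f$ equals $1$ at $x=0$, so all exponents of $x$ in $h$ are at least $\nu$.
By \eqref{eq:symmetry}, they are also at most $nA+2B-\nu$.
Thus $x^{-\nu}h$ is a form of bidegree
$$
(a,b)=(nA+2B-2\nu,\ B).
$$
It has multiplicity at least $m$ along $G_n\cdot y$, because $\phi$ maps this orbit to $\phi(y)$ and the other factors are units there.
Proposition~\ref{prop:key} now gives
$$
L_n\cdot C=a+(n-4)b\geq2\Delta m,
$$
as required.
\end{proof}

\section{Ampleness and the one-point theorem}\label{sec:ample}

For ampleness we place the points on a cubic and decompose $L_n$, a classical method for which see \cite{Harbourne}.

\begin{proposition}\label{prop:ample}
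If $n=2k+1\geq7$, then $L_n$ is ample on the blow-up of $\PP^2$ at $r=k+7$ general points.
\end{proposition}

\begin{proof}
Ampleness is open in families, so we may take points $p_1,\ldots,p_r$ on a smooth cubic, no three of them collinear.
Let $Q$ be the strict transform of the cubic, and put
$$
N_j=3H-E_1-\cdots-E_j\sim Q+E_{j+1}+\cdots+E_r.
$$
Then
$$
L_n=2(H-E_1)+(n-6)N_5+2N_{k+5}+2N_{k+7}.
$$
From \eqref{eq:Ln} we get $L_n^2=4n(n-4)>0$, $L_n\cdot Q=2n-6>0$ and $L_n\cdot E_i>0$.
An irreducible curve $C$ other than $Q$ and the $E_i$ meets all four summands nonnegatively.
If $(H-E_1)\cdot C=0$, then $C$ comes from a line through $p_1$, and $N_5\cdot C\geq1$.
So $L_n\cdot C>0$ in every case, and the Nakai--Moishezon criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The class $L_n$ is ample by Proposition~\ref{prop:ample}.
Proposition~\ref{prop:plane} excludes countably many proper closed subsets of $(\PP^2)^r\times\PP^2$.
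For very general $(p_1,\ldots,p_r)$, none of them contains $\{(p_1,\ldots,p_r)\}\times\PP^2$.
Hence $\eps(L_n;p)\geq2\Delta$ at a very general point $p\in X_r$.
Since $L_n^2=4\Delta^2$, the volume bound gives equality.
We saw in Section~\ref{sec:orbits} that $\Delta$ is irrational.
\end{proof}

\section{Further remarks and an extension to even $n$}\label{sec:further}

The parity of $n$ entered the proof of Theorem~\ref{thm:quadric} only through the iteration in Proposition~\ref{prop:first}.
If the points need not form an orbit, the iteration can be avoided.
The first step below is a symmetric version of Dumnicki's diagram cutting \cite{Dumnicki}.
The next two are compressions of triangles, of the kind used in \cite{OAI} and explained in \cite{Ito}.

\begin{proposition}\label{prop:even}
For every integer $n\geq5$, the Seshadri constant of $\cO_S(n-4,1)$ at $2n$ very general points is $\sqrt{(n-4)/n}$.
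\end{proposition}

\begin{proof}
Define $\Delta,\alpha,\beta$ as before; \eqref{eq:roots} still holds.
Let $(a,b;m)$ be effective on every set of $2n$ points.
We claim that
\begin{equation}\label{eq:even}
D:=\tfrac14\beta a+\alpha b\geq nm.
\end{equation}
Give $x,z$ the weights $\beta/2,2\alpha$, so that $x^az^b$ has weight $2D$.
Let $W$ be the space of polynomials of weighted degree at most $D$.

\emph{Step 1.}
For every set $Z\subset(\CC^*)^2$ of $n$ points, some nonzero element of $W$ has multiplicity at least $m$ along $Z$.
To see this, let $\iota(x,z)=(\tau^{\beta/2}/x,\tau^{2\alpha}/z)$ with $\tau$ real and large.
The map $f\mapsto\tau^{-D}x^az^b(f\circ\iota)$ is an involution of the nonzero space of forms of bidegree $(a,b)$ with multiplicity at least $m$ along $Z\cup\iota(Z)$.
Take an eigenvector whose largest coefficient has modulus $1$.
Its coefficients of weight $\ell$ have modulus at most $\tau^{D-\ell}$.
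So a limit of such eigenvectors for $\tau\to\infty$ is as required.

\emph{Step 2.}
Choose a basis $f_i=(z-x^2)^{j_i}g_i$ of $W$ adapted to the filtration by powers of $z-x^2$.
As $\lambda\to0$, the polynomials $\lambda^{-j_i}f_i(x,x^2+\lambda v)$ tend to the linearly independent polynomials $v^{j_i}g_i(x,x^2)$.
Since $\beta>2\alpha$, the weighted degree of $g_i$ is at most $D-j_i\beta$, and the limits have degree at most $D$ for the new weights $\alpha,\beta$ of $x,v$.
Apply Step~1 to the points $(l,l^2+\lambda/l)$, $1\leq l\leq n$, normalize, and pass to a limit.
We obtain a polynomial $g(x,v)\neq0$ of new weighted degree at most $D$, with multiplicity at least $m$ at the $n$ points $(l,1/l)$.

\emph{Step 3.}
Write $g=(xv-1)^j\tilde g$ with $j$ maximal.
Then $\tilde g$ has weighted degree at most $D-jn$.
The exponents of the nonzero Laurent polynomial $\tilde g(x,1/x)$ lie between $-(D-jn)/\beta$ and $(D-jn)/\alpha$.
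As $1/\alpha+1/\beta=1$, it has at most $D-jn$ zeros in $\CC^*$, counted with multiplicity.
It has at least $n(m-j)$, and \eqref{eq:even} follows.

\emph{Step 4.}
The forms of bidegree $(n,1)$ through $2n$ general points make up a pencil with nonzero determinant.
Indeed, this condition is open, and it holds for $n$ points on $z=0$ and $n$ points on $z=\infty$, all with distinct first coordinates.
The substitution \eqref{eq:elm} is an involution.
By Lemma~\ref{lem:elm} and semicontinuity, the triple \eqref{eq:elm} is thus effective on every set of $2n$ points too.
For this triple, \eqref{eq:even} multiplied by $4/\beta$ reads $a+(n-4)b\geq2\Delta m$.

Finally, a class which is effective at very general points is effective at all ordered sets of $2n$ points.
Summing over the cyclic permutations of its multiplicities, we conclude as in the proof of Theorem~\ref{thm:quadric}.
\end{proof}

The points used in this argument do not form a $G_n$-orbit, so it does not yield Proposition~\ref{prop:key}.

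\begin{question}
Can Proposition~\ref{prop:key} also be proved by finitely many degenerations, without an infinite iteration?
\end{question}

\end{document}
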